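\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ran}{\rangle}
\newcommand{\lan}{\langle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title{A computable lower bound on geometric discord that is tight up to a logarithmic factor for all states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a lower bound $L$ on the geometric discord $D$ of an arbitrary $m\otimes n$ state, defined by a semidefinite program of polynomial size. It is never smaller than the spectral bound of Rana and Parashar and of Hassan, Lari and Joag, and it satisfies $L\le D\le 7(\ln m)L$ for every state. The spectral bound admits no such guarantee. For a family of separable spin states it vanishes when $m\ge4$, while $L$ is positive and has a closed form. This also disproves a recent claim that the spectral bound is always exact. For the same states $D/L$ grows like $\ln m$, so our estimate has the optimal order. Finally, we show that computing $D$ to inverse polynomial accuracy is NP-hard, which answers a question of Huang.
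\end{abstract}

\maketitle

Quantum discord captures correlations that have no classical counterpart and that can be present without entanglement. Its measures involve an optimization over local measurements. Any trial measurement gives an upper bound, so the difficulty lies in finding good lower bounds. The simplest of these measures is the geometric discord (GD) of Daki\'c \emph{et al.} \cite{dakic}, the squared distance from an $m\otimes n$ state $\rho$ to the classical-quantum states in the norm $\|X\|^2=\Tr X^\dagger X$. Luo and Fu \cite{luofu} proved that it equals
\begin{equation}\label{gd}
D(\rho)=\min_\Pi\|\rho-(\Pi\otimes\mathrm{id})\rho\|^2,
\end{equation}
where $\Pi(A)=\sum_i\lan e_i|A|e_i\ran\,|e_i\ran\lan e_i|$ and $\{e_i\}$ ranges over the orthonormal bases of $\mathbb{C}^m$, $m\ge2$.

The standard lower bound is due to Rana and Parashar \cite{rp} and to Hassan, Lari and Joag \cite{hlj}. Write $\rho=\sum_\nu A_\nu\otimes Y_\nu$, with $\{Y_\nu\}$ an orthonormal Hermitian operator basis, and let $A_\nu^0$ be the traceless part of $A_\nu$. Let $g_1\ge\dots\ge g_{m^2-1}$ be the eigenvalues of the map $G(X)=\sum_\nu\Tr(A^0_\nu X)A^0_\nu$ on traceless Hermitian matrices. In the Bloch notation of \cite{rp}, $G=\frac{2}{m^2n}(\mathbf{xx}^t+\frac2nTT^t)$. The bound is
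\begin{equation}\label{spectral}
D(\rho)\ge D_0(\rho):=\sum_{i\ge m}g_i .
\end{equation}
We call it the spectral bound. It is an equality for $m=2$ \cite{rp} and for some special families of qudit states \cite{rp,lfj}. Loubenets and Hanotel \cite{lh} have stated that it is an equality for all states, but we will see that this is false.

Other known results also leave a wide gap. The bound of \cite{whz} compares the spectra of $\rho$ and its partial transpose, and vanishes whenever they agree, for instance on all states $\sum_lp_l\rho_l\otimes|l\ran\lan l|$. Piani \cite{piani} used symmetric extensions \cite{dps} to obtain faithful semidefinite lower bounds on the entropic discord. These converge to a different quantity, with an additive error estimate that depends on the dimension. Problem (\ref{gd}) is also the approximate joint diagonalization of the matrices $A_\nu$. For real symmetric matrices He and Kressner \cite{hk} proved a multiplicative guarantee, with a factor that grows polynomially in the size of the problem. The complexity of GD itself was posed as an open question by Huang \cite{huang}.

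In this paper we construct a lower bound $L$, computable in polynomial time, such that
\begin{equation}\label{headline}
D_0(\rho)\le L(\rho)\le D(\rho)\le7(\ln m)\,L(\rho)
\end{equation}
for all states and all $n$. The relaxation is of the same kind as those in \cite{dps,piani}, and our main contribution is the last inequality. We then show that its logarithm is necessary, and that computing GD is NP-hard.

\emph{A semidefinite lower bound for arbitrary states:}
We regard the Hermitian $m\times m$ matrices as a real Hilbert space with $\lan A,B\ran=\Tr AB$. Inequalities between self-adjoint maps on this space are inequalities of quadratic forms. For such a map $\Phi$ put
\begin{equation}
\Delta(\Phi)=\sum_\nu\lan A_\nu,(1-\Phi)A_\nu\ran .
\end{equation}
Each $\Pi$ is an orthogonal projection, so $D=\min_\Pi\Delta(\Pi)$.

Fix $k\ge2$ and take $k+1$ copies of $\mathbb{C}^m$, labelled $0,1,\dots,k$. We call an operator $W$ on these copies \emph{feasible} if it is supported on the symmetric subspace and
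\begin{equation}\label{feasible}
W\ge0,\qquad \Tr_{1\cdots k}W=I,\qquad W_{01}^{T_0}\ge0 .
\end{equation}
Here $W_{01}=\Tr_{2\cdots k}W$, and $T_0$ is the transpose on copy $0$. Define
\begin{equation}\label{sdp}
L_k(\rho)=\Tr\rho^2-\max_{W\text{ feasible}}\Tr\Big[W_{01}\sum_\nu A_\nu\otimes A_\nu\Big]
\end{equation}
and $L=L_2$. This is a semidefinite program in a matrix of size $\binom{m+k}{k+1}$, which is $10$ for $m=3$, $k=2$. The feasible set is bounded, and a multiple of the symmetric projector is strictly feasible, with inverse polynomial margin for fixed $k$. Standard methods therefore give $L_k$ to accuracy $\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$.

To a feasible $W$ we attach the map $\Phi(B)=\Tr_1[W_{01}(I\otimes B)]$. It obeys $\lan A,\Phi B\ran=\Tr[W_{01}(A\otimes B)]$, so it is self-adjoint and $L_k=\min_W\Delta(\Phi)$. Let $F$ be the swap, so that $W_{01}F=W_{01}$. Then
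\begin{equation}\label{phiprops}
\Phi(I)=I,\qquad\Tr\Phi=m,\qquad0\le\Phi\le1 .
\end{equation}
The first relation is immediate. The second follows from $\sum_\alpha X_\alpha\otimes X_\alpha=F$, valid for any orthonormal Hermitian basis. The inequality $\Phi\le1$ follows from $2A\otimes A\le A^2\otimes I+I\otimes A^2$. Finally, as in \cite{tg}, the relations $F(A\otimes A)=(I\otimes A)F(I\otimes A)$ and $F^{T_0}\ge0$ give
\[
\lan A,\Phi A\ran=\Tr\big[W_{01}^{T_0}(I\otimes A)F^{T_0}(I\otimes A)\big]\ge0 .
\]
By (\ref{phiprops}), the restriction of $\Phi$ to traceless matrices lies between $0$ and $1$ and has trace $m-1$. Ky Fan's maximum principle then yields $\Delta(\Phi)=\Tr[G(1-\Phi)]\ge D_0$. Hence $L_k\ge D_0$.

To compare $L_k$ with $D$ we pass through generalized measurements. For a finite positive operator valued measure (POVM) $M=\{M_x\}$, with zero elements always discarded, let
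\begin{equation}
\Psi_M(A)=\sum_x\frac{\Tr(M_xA)}{\Tr M_x}M_x,\qquad D_P=\inf_M\Delta(\Psi_M).
\end{equation}
We have $\Psi_M\ge0$, and $\Psi_M>0$ exactly when $M$ is informationally complete. Completing the square shows that
\begin{equation}\label{var}
\lan A,(1-\Psi_M)A\ran=\min_{a_x\in\mathbb{R}}\sum_x\Tr[M_x(A-a_x)^2].
\end{equation}
Splitting each $M_x$ into rank-one pieces cannot increase this minimum. So in $D_P$ it suffices to take $M_x=|v_x\ran\lan v_x|$. For such a POVM the operator
\[
W_M=\sum_x\|v_x\|^{-2k}\,(|v_x\ran\lan v_x|)^{\otimes(k+1)}
\]
is feasible and has $\Phi=\Psi_M$. For an orthonormal basis, $\Psi_M=\Pi$. We have proved
\begin{equation}\label{chain}
D_0\le L_k\le D_P\le D .
\end{equation}
In particular $L_k=D$ whenever the spectral bound is saturated, which includes all $2\otimes n$ states.

\emph{The bound is tight up to a logarithmic factor for every state:}
We now reverse the last two inequalities of (\ref{chain}), up to factors. The first step turns a feasible $W$ into a POVM, at a cost independent of the dimension. The second turns the POVM into an orthonormal basis.

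The first step adapts the second-moment argument of Kesten and Stigum, familiar from classical broadcasting on trees \cite{ks,ekps}. Let $W$ be feasible, and assume for now that $\Phi>0$. From an informationally complete POVM $M$ we form a new POVM, with outcomes $\mathbf{x}=(x_1,\dots,x_k)$:
\begin{equation}
M'_{\mathbf{x}}=\Tr_{1\cdots k}\big[W(I\otimes M_{x_1}\otimes\cdots\otimes M_{x_k})\big].
\end{equation}
These operators are positive and sum to $I$ by (\ref{feasible}).

Given a Hermitian $C$, put $b_x=\Tr[M_x\Psi_M^{-1}(C)]/\Tr M_x$. Then
\[
\sum_xb_xM_x=C,\qquad\sum_xb_x^2\Tr M_x=\lan C,\Psi_M^{-1}C\ran .
\]
Let $a_{\mathbf{x}}=b_{x_1}+\dots+b_{x_k}$. Every one-copy marginal of $W$ equals $I$, and every two-copy marginal equals $W_{01}$. Therefore
\[
\sum_{\mathbf{x}}a_{\mathbf{x}}M'_{\mathbf{x}}=k\,\Phi C,\qquad
\sum_{\mathbf{x}}a_{\mathbf{x}}^2\Tr M'_{\mathbf{x}}=k\lan C,\Sigma C\ran,
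\]
where $\Sigma=\Psi_M^{-1}+(k-1)\Phi$. Using these $a_{\mathbf{x}}$ in (\ref{var}) gives
\[
\lan A,\Psi_{M'}A\ran\ge2k\lan A,\Phi C\ran-k\lan C,\Sigma C\ran .
\]
The choice $C=\Sigma^{-1}\Phi A$ shows that $\Psi_{M'}\ge k\,\Phi\Sigma^{-1}\Phi>0$. Thus $M'$ is again informationally complete. Taking inverses,
\begin{equation}\label{recursion}
\Psi_{M'}^{-1}\le\frac1k\,\Phi^{-1}\Psi_M^{-1}\Phi^{-1}+\frac{k-1}{k}\,\Phi^{-1}.
\end{equation}

Start from any informationally complete POVM, choose a constant $q_0$ with $\Psi_M^{-1}\le q_0$, and iterate $M\mapsto M'$. By (\ref{recursion}) and induction, the POVM obtained after $s$ steps satisfies $\Psi^{-1}\le q_s(\Phi)$, that is, $\Psi\ge q_s(\Phi)^{-1}$. Here the positive functions $q_s$ are given by
\[
q_{s+1}(\lambda)=\frac{q_s(\lambda)}{k\lambda^2}+\frac{k-1}{k\lambda}.
\]
Put $\alpha_k=\sqrt k/(\sqrt k-1)$, and let $\lambda\in(0,1]$ be an eigenvalue of $\Phi$. If $\lambda\le k^{-1/2}$, then $1-1/q_s(\lambda)\le1\le\alpha_k(1-\lambda)$. If $\lambda>k^{-1/2}$, then $q_s(\lambda)$ converges to $(k-1)\lambda/(k\lambda^2-1)$, and
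\[
1-\frac1{q_s(\lambda)}\ \longrightarrow\ (1-\lambda)\,\frac{k+1/\lambda}{k-1}\le\alpha_k(1-\lambda).
\]
Letting $s\to\infty$, we obtain $D_P\le\alpha_k\Delta(\Phi)$.

If $\Phi$ is singular, apply this to $(1-\epsilon)W+\epsilon W_M$, with $M$ an informationally complete rank-one POVM, and let $\epsilon\to0$. Minimizing over $W$ gives
\begin{equation}\label{stepone}
D_P\le\alpha_kL_k .
\end{equation}
Unlike the de Finetti estimate \cite{chiribella} used in \cite{piani}, this bound is multiplicative and does not involve $m$.

For the second step, let $M=\{|v_x\ran\lan v_x|\}$ be a rank-one POVM on a space of dimension $d$. Pick an outcome $y$ with probability $\|v_y\|^2/d$, and take $\phi=v_y/\|v_y\|$ as the first basis vector. With $Q=I-|\phi\ran\lan\phi|$, the vectors $Qv_x$ define a rank-one POVM on $\phi^\perp$. Repeat the procedure there until the basis is complete. This is the known sampling algorithm for determinantal projection processes \cite{hkpv}. We claim that for every Hermitian $A$ the random basis satisfies
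\begin{equation}\label{round}
\E\|A-\Pi A\|^2\le2h_d\,\mathcal{V},\qquad h_d:=\sum_{i=2}^d\frac1i,
\end{equation}
where $\mathcal{V}=\lan A,(1-\Psi_M)A\ran$.

We use induction on $d$, the case $d=1$ being trivial. Put $a_x=\lan v_x|A|v_x\ran/\|v_x\|^2$ and $r_x=(A-a_x)v_x$. Then $\mathcal{V}=\sum_x\|r_x\|^2$. The vector $w=QA\phi$ equals $r_y/\|v_y\|$, so
\begin{equation}\label{means}
\E\|w\|^2=\frac{\mathcal{V}}{d},\qquad\E|\phi\ran\lan\phi|=\frac Id .
\end{equation}
Let $A'=QAQ$, regarded as an operator on $\phi^\perp$, and let $\mathcal{V}'$ be the quantity (\ref{var}) for $A'$ and the projected POVM. We bound $\mathcal{V}'$ by keeping the old numbers $a_x$. Since $(A'-a_x)Qv_x=Qr_x-\lan\phi|v_x\ran w$ and $\sum_x|\lan\phi|v_x\ran|^2=1$,
\[
\mathcal{V}'\le\mathcal{V}-\sum_x|\lan\phi|r_x\ran|^2+\|w\|^2-2\,\mathrm{Re}\sum_x\lan r_x|w\ran\lan\phi|v_x\ran .
\]
By (\ref{means}), the second and third terms cancel in expectation. The last sum has expectation
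\[
\frac1d\sum_{x,y}\lan r_x|r_y\ran\lan v_y|v_x\ran=\frac1d\Big\|\sum_x|r_x\ran\lan v_x|\Big\|^2\ge0 .
\]
Hence $\E\mathcal{V}'\le\mathcal{V}$. If $\Pi'$ denotes the measurement in the remaining basis vectors, then
\[
\|A-\Pi A\|^2=2\|w\|^2+\|A'-\Pi'A'\|^2 .
\]
By the induction hypothesis, its expectation is at most $2\mathcal{V}/d+2h_{d-1}\E\mathcal{V}'\le2h_d\mathcal{V}$. This proves (\ref{round}).

The distribution of the basis does not depend on $A$. We may therefore sum (\ref{round}) over $A=A_\nu$, which gives $D\le2h_mD_P$. Together with (\ref{chain}) and (\ref{stepone}), this is our main result: \emph{for every $m\otimes n$ state and every $k\ge2$,}
\begin{equation}\label{main}
D_0\le L_k\le D\le\frac{2\sqrt k}{\sqrt k-1}\,h_m\,L_k .
\end{equation}
Since $h_m\le\ln m$ and $2\alpha_2=4+2\sqrt2<7$, Eq.~(\ref{headline}) follows. In particular, $L$ vanishes only on the zero-discord states.

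The proof used only that $\rho$ is Hermitian. Hence (\ref{main}) also holds for the approximate joint diagonalization of any number of Hermitian matrices. With $\sqrt\rho$ in place of $\rho$, it holds for the modified GD of Chang and Luo \cite{changluo}, which avoids the local ancilla problem \cite{pianiproblem}.

\emph{The spectral bound is not exact for any $m\ge3$:}
Let $J_1,J_2,J_3$ be the spin matrices for spin $j=(m-1)/2$, with $J_3|l\ran=(j-l)|l\ran$. For a unit vector $\bn$ with polar angles $\theta,\varphi$, put $u=\sin^2(\theta/2)$. The uniform measure on the sphere is then $d\bn=du\,d\varphi/2\pi$. The spin coherent states \cite{acgt}
\[
|\bn\ran=\sum_{l=0}^{m-1}\sqrt{\tbinom{m-1}{l}u^l(1-u)^{m-1-l}}\;e^{\ii l\varphi}|l\ran
\]
satisfy $\lan\bn|\mathbf{J}|\bn\ran=j\bn$ and
\begin{equation}\label{coherent}
m\!\int|\bn\ran\lan\bn|\,d\bn=I,\qquad m\!\int\bn\,|\bn\ran\lan\bn|\,d\bn=\frac{\mathbf{J}}{j+1}.
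\end{equation}
Consider the separable $m\otimes2$ state
\begin{align}
\rho_m&=\int|\bn\ran\lan\bn|\otimes\frac{I+\bn\cdot\boldsymbol{\sigma}}{2}\,d\bn\nonumber\\
&=\frac{(j+1)I+\sum_aJ_a\otimes\sigma_a}{m(m+1)} .
\end{align}
With $\gamma=2/[m(m+1)]^2$, every feasible $W$ has
\[
\Delta(\Phi)=\gamma\Big\{mj(j+1)-\Tr\Big[W_{01}\sum_aJ_a\otimes J_a\Big]\Big\}.
\]
The largest eigenvalue of $\sum_aJ_a\otimes J_a$ is $j^2$, and $\Tr W_{01}=m$. So $\Delta(\Phi)\ge\gamma mj$. Equality holds for the feasible operator $W=m\int(|\bn\ran\lan\bn|)^{\otimes(k+1)}d\bn$. Thus, for all $k$,
\begin{equation}\label{spinL}
L_k(\rho_m)=\gamma mj=\frac{m-1}{m(m+1)^2}.
\end{equation}

On the other hand, $G$ has exactly three nonzero eigenvalues, each equal to $\gamma mj(j+1)/3$. For $m=3$ this gives
\[
D_0=\tfrac1{36}<\tfrac1{24}=L\le D .
\]
For $m\ge4$ it gives $D_0=0<L\le D$. So the identity $D=D_0$ stated in Theorem~1 of \cite{lh} fails for every $m\ge3$. The argument given there rotates the operator basis in which the projectors are expanded, without rotating $G$.

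\emph{The logarithmic factor cannot be removed:}
We now bound $D(\rho_m)$ from below. The obstruction is a mismatch of ranks, of the kind that keeps spin matrices away from commuting matrices in operator norm \cite{choi,hl}. We apply it at every length scale on the sphere and add up the contributions.

Fix any orthonormal basis $\{e_i\}$. Write $\lan e_i|\mathbf{J}|e_i\ran=\beta_i\bc_i$ with $|\bc_i|=1$ and $0\le\beta_i\le j$. Let $d\mu_i=m|\lan\bn|e_i\ran|^2d\bn$. By (\ref{coherent}),
\[
S:=\sum_i\int|\bn-\bc_i|^2d\mu_i=\frac2{j+1}\sum_i(j+1-\beta_i).
\]
Since $\beta_i^2\le j\beta_i$, we find
\begin{equation}\label{DS}
\Delta(\Pi)=\gamma\sum_i[j(j+1)-\beta_i^2]\ge\frac{\gamma j(j+1)}2S\ge\frac S4L_k .
\end{equation}
It remains to show that $S$ is at least of order $\ln m$.

For a scale $t\in[1/m,1]$, put $\zeta=t(1-u)+u$ and define the qubit state
\[
|\eta(\bn)\ran=\zeta^{-1/2}\big(\sqrt{t(1-u)}\,|0\ran+\sqrt u\,e^{\ii\varphi}|1\ran\big).
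\]
Let $\bff(\bn)$ be its Bloch vector and $p(\bn)=[I+\bff(\bn)\cdot\boldsymbol{\sigma}]/2$ its projector. We have
\[
|\bn\ran|\eta(\bn)\ran=\zeta^{-1/2}\sum_{l=0}^m\sqrt{u^l(1-u)^{m-l}}\;e^{\ii l\varphi}|\omega_l\ran,
\]
where, omitting terms whose index is out of range,
\[
|\omega_l\ran=\sqrt{t\tbinom{m-1}{l}}\,|l\ran|0\ran+\sqrt{\tbinom{m-1}{l-1}}\,|l-1\ran|1\ran .
\]
These $m+1$ vectors are orthogonal. They satisfy $m\|\omega_l\|^2=\binom mly_l$, with $y_l=t(m-l)+l\ge tm\ge1$.

Integration over $\varphi$ shows that each $\omega_l$ is an eigenvector of $R=m\int|\bn\ran\lan\bn|\otimes p(\bn)\,d\bn$. Its eigenvalue is
\begin{align*}
y_l\binom ml\int_0^1\frac{u^l(1-u)^{m-l}}{\zeta}\,du&\ge\frac{m+2}{m+1}\,\frac{y_l}{y_l+t+1}\\
&\ge\frac{m(m+2)}{(m+1)(2m+1)}\ge\frac12 .
\end{align*}
The first inequality is Jensen's, for the beta distribution with mean $(l+1)/(m+2)$. The second uses $(t+1)/y_l\le1/m+1$. In contrast, the projector $P=\sum_i|e_i\ran\lan e_i|\otimes p(\bc_i)$ has rank only $m$. So the span of the $\omega_l$ contains a unit vector $\xi$ with
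\begin{equation}\label{xi}
P\xi=0,\qquad\lan\xi|R|\xi\ran\ge\tfrac12 .
\end{equation}

Let $V:\mathbb{C}^m\to L^2(d\bn)$ be the isometry $(V\psi)(\bn)=\sqrt m\lan\bn|\psi\ran$. The components $f_a$ of $\bff$ act on $L^2$ by multiplication. Put $C_a=\sum_if_a(\bc_i)|e_i\ran\lan e_i|$ and $\delta_aX=f_aX-XC_a$. Then
\[
p\,(V\otimes I)-(V\otimes I)P=\frac12\sum_{a=1}^3\delta_aV\otimes\sigma_a .
\]
Since $R=(V\otimes I)^\dagger p\,(V\otimes I)$, Eq.~(\ref{xi}) shows that the left side maps $\xi$ to a vector of squared norm at least $1/2$. Hence $\sum_a\|\delta_aV\|_\infty\ge\sqrt2$, where $\|\cdot\|_\infty$ is the operator norm.

Next apply Taylor's formula to the isometries $V(s)=e^{\ii sf_a}Ve^{-\ii sC_a}$ at $\pm s$. It gives $2s\|\delta_aV\|_\infty\le2+s^2\|\delta_a^2V\|_\infty$ for all $s>0$. Optimizing $s$ yields Landau's inequality $\|\delta_aV\|_\infty^2\le2\|\delta_a^2V\|_\infty$. We bound the last norm by the Hilbert-Schmidt norm, computed in the basis $\{e_i\}$, and get
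\[
\|\delta_aV\|_\infty^4\le4\sum_i\int[f_a(\bn)-f_a(\bc_i)]^4d\mu_i .
\]
By H\"older's inequality, $4\le27\sum_a\|\delta_aV\|_\infty^4$. Therefore
\begin{equation}\label{scale}
\sum_i\int|\bff(O\bn)-\bff(O\bc_i)|^4d\mu_i\ge\frac1{27}
\end{equation}
for $O=I$. Applying this to the rotated basis proves it for every $O\in SO(3)$.

We average (\ref{scale}) over Haar-random $O$. For fixed unit vectors with $|\bn-\bn'|=\ell$, we claim that
\begin{equation}\label{average}
\E_O|\bff(O\bn)-\bff(O\bn')|^4\le\min\{256t,\ \ell^4/t\}.
\end{equation}
Both bounds use $\int_0^1\zeta^{-2}du=1/t$. For the first, let $\mathbf{b}=(0,0,-1)$. Then $|\bff-\mathbf{b}|^2=4t(1-u)/\zeta$, so $\int|\bff-\mathbf{b}|^4d\bn\le16t$. Now use $|\bff-\bff'|^4\le8|\bff-\mathbf{b}|^4+8|\bff'-\mathbf{b}|^4$. For the second, recall that the Bloch vectors of qubit states $\eta,\eta'$ are at distance $2|\det(\eta,\eta')|$. This gives $|\bff(\bn)-\bff(\bn')|^2=t\ell^2/(\zeta\zeta')$. By the Cauchy-Schwarz inequality and $\zeta\ge t$, the average is at most $t^2\ell^4\int_0^1\zeta^{-4}du\le\ell^4/t$.

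Finally, integrate the averaged inequality against $dt/t$ over $[1/m,1]$. The integral of the right side of (\ref{average}) over all $t>0$ is $32\ell^2$. Hence $32S\ge(\ln m)/27$. The basis was arbitrary, so (\ref{DS}) gives
\begin{equation}\label{sharp}
D(\rho_m)\ge\frac{\ln m}{3456}\,L_k(\rho_m)\qquad\text{for all }k\ge2 .
\end{equation}
We have not optimized the constant. Equation (\ref{sharp}) shows that (\ref{main}) has the right order in $m$ at every level $k$. Moreover $\alpha_k\to1$, so (\ref{chain}), (\ref{stepone}) and (\ref{spinL}) give $D_P(\rho_m)=L(\rho_m)$. Thus every lower bound on GD that remains valid for POVMs, meaning that it also bounds $D_P$, must lose a factor of order $\ln m$.

\emph{Computing geometric discord is NP-hard:}
One might still hope for an efficient exact formula of some other kind. We exclude this, unless $\mathrm{P}=\mathrm{NP}$, by a reduction from the maximum cut problem for simple graphs, which is NP-hard \cite{gjs}.

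Take a graph with $N\ge2$ vertices, Laplacian $\Lambda$ and maximum cut size $\kappa$. Then $0\le\Lambda\le N$, and the maximum of $\mathbf{s}^t\Lambda\mathbf{s}$ over $\mathbf{s}\in\{\pm1\}^N$ is $4\kappa$. Let $m=2N$, with basis vectors $|v,\pm\ran$ for $v=1,\dots,N$. Let $I_v$ and $Z_v$ be the sum and the difference of the projectors onto $|v,+\ran$ and $|v,-\ran$. Form a list $B_1,\dots,B_n$ consisting of
\begin{itemize}
\item $Z_v-Z_{v'}$ for each edge $\{v,v'\}$;
\item $N^2Z_v$ for each vertex $v$;
\item $N^2(|a\ran\lan b|+|b\ran\lan a|)$ and $\ii N^2(|a\ran\lan b|-|b\ran\lan a|)$ for each unordered pair of distinct basis vectors.
\end{itemize}
These $n=O(N^2)$ matrices are traceless and have operator norm at most $N^2$. So
\begin{equation}
\rho=\frac1{mn}\sum_{l=1}^n\Big(I+\frac{B_l}{N^2}\Big)\otimes|l\ran\lan l|
\end{equation}
is a separable state, and its entries have rational real and imaginary parts. With $\Omega(\psi)=\sum_l\lan\psi|B_l|\psi\ran^2$, Eq.~(\ref{gd}) becomes
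\begin{equation}\label{hardD}
(mnN^2)^2D(\rho)=\sum_l\|B_l\|^2-\max_{\{e_i\}}\sum_i\Omega(e_i).
\end{equation}

For a unit vector $\psi$, write $z_v=\lan\psi|Z_v|\psi\ran$ and $\lan\psi|I_v|\psi\ran=1/N+\tau_v$, so that $\sum_v\tau_v=0$. The $I_v$, together with the matrices of the last two types divided by $N^2$, form an orthogonal operator basis whose elements have squared norm $2$. Their squared expectation values in $\psi$ therefore sum to $2$. Hence
\[
\Omega(\psi)=K+\mathbf{z}^t\Lambda\mathbf{z}-N^4|\boldsymbol{\tau}|^2,\qquad K=2N^4-N^3 .
\]
We have $|z_v|\le1/N+\tau_v$. On this box the convex function $\mathbf{z}^t\Lambda\mathbf{z}$ is largest at a corner $z_v=s_v(1/N+\tau_v)$. Expanding it there gives
\begin{align*}
\Omega(\psi)-K&\le\frac{4\kappa}{N^2}+2\sqrt N|\boldsymbol{\tau}|-(N^4-N)|\boldsymbol{\tau}|^2\\
&\le\frac{4\kappa}{N^2}+\frac1{N^3-1}\le\frac{4\kappa+1}{N^2}.
\end{align*}

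Conversely, let $\mathbf{s}$ be a maximum cut. The $2N$ vectors
\[
\frac1{\sqrt N}\sum_ve^{2\pi\ii vl/N}|v,\pm s_v\ran,\qquad l=1,\dots,N,
\]
form an orthonormal basis, and each has $\Omega=K+4\kappa/N^2$. So the maximum in (\ref{hardD}) lies between $mK+8\kappa/N$ and $mK+(8\kappa+2)/N$. An estimate of $D(\rho)$ with additive error $1/(m^2n^2N^5)$ therefore determines $\kappa$. Thus computing GD to inverse polynomial accuracy is NP-hard, even for states that are classical on the unmeasured side. This answers the question in \cite{huang}.

In summary, we have obtained an efficiently computable lower bound on geometric discord that dominates the spectral bound and is within a factor $7\ln m$ of the true value for every bipartite state. A family of separable spin states shows that the spectral bound is not exact beyond qubits, and that the logarithm is unavoidable for any bound that also holds for POVMs. Computing geometric discord to inverse polynomial accuracy is NP-hard. It remains open whether an efficient relaxation that uses the orthogonality of the measurement can achieve a constant factor.

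\begin{thebibliography}{99}
\bibitem{dakic} B. Daki\'c, V. Vedral, and \v{C}. Brukner, Phys. Rev. Lett. \textbf{105}, 190502 (2010).
\bibitem{luofu} S. Luo and S. Fu, Phys. Rev. A \textbf{82}, 034302 (2010).
\bibitem{rp} S. Rana and P. Parashar, Phys. Rev. A \textbf{85}, 024102 (2012); arXiv:1201.5969.
\bibitem{hlj} A. S. M. Hassan, B. Lari, and P. S. Joag, Phys. Rev. A \textbf{85}, 024302 (2012); arXiv:1010.1920.
\bibitem{lfj} P. \L ugiewicz, A. Frydryszak, and L. Jak\'obczyk, arXiv:1607.08753.
\bibitem{lh} E. R. Loubenets and L. Hanotel, arXiv:2403.09342.
\bibitem{whz} Y. Wang, X. Huang, and T. Zhang, arXiv:2408.05876.
\bibitem{piani} M. Piani, Phys. Rev. Lett. \textbf{117}, 080401 (2016); arXiv:1501.06855.
\bibitem{dps} A. C. Doherty, P. A. Parrilo, and F. M. Spedalieri, Phys. Rev. A \textbf{69}, 022308 (2004).
\bibitem{hk} H. He and D. Kressner, arXiv:2212.07248.
\bibitem{huang} Y. Huang, New J. Phys. \textbf{16}, 033027 (2014); arXiv:1305.5941.
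\bibitem{tg} G. T\'oth and O. G\"uhne, Phys. Rev. Lett. \textbf{102}, 170503 (2009).
\bibitem{ks} H. Kesten and B. P. Stigum, Ann. Math. Statist. \textbf{37}, 1463 (1966).
\bibitem{ekps} W. Evans, C. Kenyon, Y. Peres, and L. J. Schulman, Ann. Appl. Probab. \textbf{10}, 410 (2000).
\bibitem{chiribella} G. Chiribella, arXiv:1010.1875.
\bibitem{hkpv} J. B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag, Probab. Surv. \textbf{3}, 206 (2006).
\bibitem{changluo} L. Chang and S. Luo, Phys. Rev. A \textbf{87}, 062303 (2013).
\bibitem{pianiproblem} M. Piani, Phys. Rev. A \textbf{86}, 034101 (2012).
\bibitem{acgt} F. T. Arecchi, E. Courtens, R. Gilmore, and H. Thomas, Phys. Rev. A \textbf{6}, 2211 (1972).
\bibitem{choi} M.-D. Choi, Proc. Amer. Math. Soc. \textbf{102}, 529 (1988).
\bibitem{hl} M. B. Hastings and T. A. Loring, J. Math. Phys. \textbf{51}, 015214 (2010).
\bibitem{gjs} M. R. Garey, D. S. Johnson, and L. Stockmeyer, Theor. Comput. Sci. \textbf{1}, 237 (1976).
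\end{thebibliography}

\end{document}
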